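\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bs}{\boldsymbol}

\title{Short Proofs of Erd\H{o}s--Ko--Rado and Hilton--Milner\\ Theorems for Direct Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

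\begin{document}
\maketitle

\begin{abstract}
Yao, Cao and Wang recently proved two theorems on $t$-intersecting families over a partitioned ground set: an Erd\H{o}s--Ko--Rado theorem for unions of layers, and a classification of the maximum nontrivial families in one layer. We give short, elementary proofs of both, including the cases of equality. In the first, one double count replaces the theory of generating antichains. In the second, a maximum family is compared directly with two families of Hilton--Milner type, and this also lowers the required part sizes.
\end{abstract}

\section{Introduction}

Let $[m]=\{1,\ldots,m\}$, let $\binom Yr$ be the family of $r$-subsets of a set $Y$, and read $\binom m\ell$ as $0$ unless $0\le\ell\le m$. We abbreviate $A\cup\{x\}$ to $A+x$ and $A\setminus\{x\}$ to $A-x$, and call $A\cap Y$ the \emph{trace} of $A$ on $Y$. For a family $\cG$, put $\cG[B]=\{G\in\cG:B\subseteq G\}$ and $\cG[x]=\cG[\{x\}]$. A family is \emph{$t$-intersecting} when any two members, equal or not, share at least $t$ points, and \emph{trivial} when some $t$-set lies in every member. The \emph{full $t$-stars} of an ambient family $\cH$ are the families $\cH[T]$ with $|T|=t$.

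Erd\H{o}s, Ko and Rado \cite{EKR} showed that the maximum $t$-intersecting subfamilies of $\binom{[n]}k$ are full $t$-stars for large $n$; the exact range is due to Frankl \cite{FranklEKR} and Wilson \cite{Wilson}. The study of nontrivial families began with Hilton and Milner \cite{HM} and Frankl \cite{FranklHM}. Both problems were settled for all parameters by Ahlswede and Khachatrian \cite{AKnontrivial,AKcomplete}.

We consider their analogues on a set $X$ partitioned into parts $X_1,\ldots,X_p$ of sizes $n_1,\ldots,n_p$. An integer vector $\bs k$ with $0\le k_i\le n_i$ determines the \emph{layer}
\[
\cH(\bs k)=\{F\subseteq X:|F\cap X_i|=k_i\text{ for all }i\in[p]\}.
\]
For a nonempty set $R$ of such vectors, let
\[
\cH_R=\bigcup_{\bs r\in R}\cH(\bs r),\qquad b_i=\max_{\bs r\in R}r_i.
\]
Unused parts may be discarded, so we take every $b_i$ to be positive. Our purpose is to simplify the proofs of the two main theorems of Yao, Cao and Wang \cite{YCW}. The only facts we use without proof are the basic properties of shifting.

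\subsection{Erd\H{o}s--Ko--Rado results for direct products}

For $t=1$, Frankl \cite{FranklProduct} treated one layer, and Katona \cite{Katona} treated unions of layers with two parts. For general $t$, see Ahlswede, Aydinian and Khachatrian \cite{AAK} and Yao, Lv and Wang \cite{YLW}. The following result is \cite[Theorem~1.1]{YCW}.

\begin{theorem}\label{thm:EKR}
Let $p,t\ge1$, and suppose that some $\bs r\in R$ has $\sum_ir_i\ge t$. Assume $n_i\ge\max\{t+2,2pt\}\,b_i$ for all $i\in[p]$. Then the maximum size of a $t$-intersecting subfamily of $\cH_R$ is
\[
M=\max_{\substack{\bs s\in\mathbb Z_{\ge0}^p\\ s_1+\cdots+s_p=t}}\ \sum_{\bs r\in R}\prod_{i=1}^p\binom{n_i-s_i}{r_i-s_i},
\]
and the families attaining it are exactly the full $t$-stars of size $M$.
\end{theorem}

The hypothesis stated in \cite{YCW} is $n_i\ge3ptb_i$. It implies ours, though the argument given there has the same room to spare.

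As in \cite{YCW}, we shift the family, confine its intersections to $pt$ points, count, and undo the shifts. The confinement takes six lemmas there, involving left-closed generating antichains, a two-stage minimal choice of antichain, and a weighted decomposition into cells. We obtain it from one double count on the members of the family. We also dispense with Katona's intersection-shadow theorem in the count, and with the connectivity of products of Kneser graphs in the last step.

\subsection{Hilton--Milner results for direct products}

Now fix one layer $\cH(\bs k)$ with all $k_i\ge1$, and put $K=\sum_ik_i$. For $t=1$ and large parts, Kwan, Sudakov and Vieira \cite{KSV} found the maximum size of a nontrivial family and asked for all the extremal families. Hou and Hu \cite{HouHu} studied the case $k_1=\cdots=k_p=1$. Yao, Cao and Wang \cite{YCW} gave the classification for all $t$ and $\bs k$ when the parts are large. More recently, Wang, Wu and Zhang \cite{WWZ} used shifting and generating sets to settle the case $t=1$ in the optimal range $n_i>2k_i$.

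The statement needs some notation from \cite{YCW}. A set $C\subseteq X$ is \emph{admissible} if $|C\cap X_i|\le k_i$ for all $i$. Let $T,Y\subseteq X$ be disjoint, with $|T|=t$ and $|Y|\ge2$. Such a pair is \emph{feasible} if all the sets $T+y$ with $y\in Y$ are admissible, and so is $(T-x)\cup Y$ for some $x\in T$. Its \emph{profile} $(\bs a,\bs\ell)$ is given by $a_i=|T\cap X_i|$ and $\ell_i=|Y\cap X_i|$. Define
\[
\cH^\times(T,Y)=\{F\in\cH(\bs k):T\subseteq F,\ F\cap Y\ne\varnothing\}
\cup\{F\in\cH(\bs k):|F\cap T|=t-1,\ Y\subseteq F\}.
\]
Counting the two kinds of members separately shows that this family has size
\[
H^\times_{\bs n,\bs k}(\bs a,\bs\ell)
=\prod_{i}\binom{n_i-a_i}{k_i-a_i}-\prod_{i}\binom{n_i-a_i-\ell_i}{k_i-a_i}
+\sum_{i}a_i\binom{n_i-a_i-\ell_i}{k_i-a_i-\ell_i+1}\prod_{j\ne i}\binom{n_j-a_j-\ell_j}{k_j-a_j-\ell_j}.
\]
Denote by $\cE_t(\bs k)$ the set of profiles of feasible pairs that are of one of three types:
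\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item $\sum_i\ell_i=2$;
\item $\sum_i\ell_i\ge3$, and each $i$ has $\ell_i\in\{0,k_i\}$ and $\ell_i\le k_i-a_i$;
\item $\sum_i\ell_i\ge3$, one index $h$ has $1\le a_h\le k_h-1$ and $\ell_h=k_h-a_h+1$, and each other index $i$ has $\ell_i\in\{0,k_i-a_i\}$.
\end{enumerate}

\begin{theorem}\label{thm:HM}
Let $p,t\ge1$ and $K\ge t+2$, and put $\beta=K-t+1$. Assume $n_i\ge(t+1)\beta^2k_i$ for all $i\in[p]$. Then the maximum size of a nontrivial $t$-intersecting subfamily of $\cH(\bs k)$ is
\[
\max_{(\bs a,\bs\ell)\in\cE_t(\bs k)}H^\times_{\bs n,\bs k}(\bs a,\bs\ell).
\]
The families attaining it are exactly the families $\cH^\times(T,Y)$ for which $(T,Y)$ is feasible and has a maximizing profile in $\cE_t(\bs k)$.
\end{theorem}

This contains \cite[Theorem~1.5]{YCW}, which has the same conclusion under the stronger hypothesis
\[
\min_in_i>K\bigl(1+\max\{3t^2\beta^2,\,2(t+1)\beta^3\}\bigr).
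\]
The proof in \cite{YCW} classifies the possible families of minimum $t$-covers, compares stars in parts of very different sizes, and optimizes the profile by analyzing binomial expressions. Ours uses a single $t$-cover, never compares different parts, and does not use the formula for $H^\times_{\bs n,\bs k}$. Its estimates all rest on one double count, Lemma~\ref{lem:ratio}.

In Section~\ref{sec:support} we confine the intersections of a shifted maximum family, and in Section~\ref{sec:EKR} we deduce Theorem~\ref{thm:EKR}. Section~\ref{sec:HM}, which can be read independently, proves Theorem~\ref{thm:HM}.

\section{Bounded support for $t$-intersecting families}\label{sec:support}

Order each part linearly. For $x<y$ in the same part, the \emph{shift} $S_{xy}$ of \cite{EKR} moves a member $F$ of a family $\cF$ to $F-y+x$ if $y\in F$, $x\notin F$ and $F-y+x\notin\cF$, and keeps the other members. A shift preserves the size of a family, the layer of each member and the $t$-intersection property. Finitely many shifts lead to a \emph{shifted} family, that is, one which no shift changes.

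The next lemma takes the place of \cite[Section~2]{YCW}. Exchanging sets at the last relevant point is an idea of Ahlswede and Khachatrian \cite{AKcomplete}. We apply it to members rather than generators, as Gupta, Mogge, Piga and Sch\"ulke \cite{GMPS} do for cross-intersecting families. The division into $t+1$ classes comes from \cite[Lemma~2.5]{YCW}.

\begin{lemma}\label{lem:support}
Assume $n_i\ge(t+2)b_i$ for all $i$, and let $\cF$ be a maximum $t$-intersecting subfamily of $\cH_R$. If $\cF$ is shifted, then some $Q\subseteq X$ with $|Q|\le pt$ satisfies
\begin{equation}\label{eq:support}
|F\cap G\cap Q|\ge t\qquad\text{for all }F,G\in\cF.
\end{equation}
\end{lemma}

\begin{proof}
The set $X$ satisfies \eqref{eq:support}. Let $Q$ be minimal among the sets that satisfy \eqref{eq:support} and meet every part in an initial segment. Suppose that $m=|Q\cap X_i|>t$ for some $i$. Identify $X_i$ with $[n_i]$, so that $Q\cap X_i=[m]$.

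Call $F,G\in\cF$, possibly equal, \emph{partners} if $|F\cap G\cap(Q-m)|<t$. By the minimality of $Q$, the family $\cC$ of members having a partner is nonempty. For partners $F,G$, condition \eqref{eq:support} gives $m\in F\cap G$ and $|F\cap G\cap Q|=t$. Moreover,
\begin{equation}\label{eq:new}
F-m+z\notin\cF\qquad\text{for all }z\in X_i\setminus(F\cup G),
\end{equation}
because this set shares only $t-1$ points of $Q$ with $G$. As $\cF$ is shifted, every such $z$ exceeds $m$. In other words, $[m]\subseteq F\cup G$.

The family $\cC$ is covered by the $t+1$ classes
\[
\{F\in\cC:j\notin F\}\quad(j\in[t]),\qquad\{F\in\cC:[t]\subseteq F\}.
\]
No class contains a pair of partners: in the first $t$ classes both would miss a point of $[m]$, and in the last they would share the $t+1$ points of $[t]+m\subseteq Q$. Let $\cD$ be a largest class, so that $\cD\neq\varnothing$ and $|\cC\setminus\cD|\le t|\cD|$. Fix a partner $G_F$ of each $F\in\cD$, and put
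\[
\cD'=\{F-m+z:F\in\cD,\ z\in X_i\setminus(F\cup G_F)\}\subseteq\cH_R.
\]
Each $F$ allows at least $n_i-(2b_i-1)>tb_i$ choices of $z$. Each set in $\cD'$ arises from at most $b_i$ pairs $(F,z)$, since $z$ is one of its points in $X_i$ and determines $F$. Hence $|\cD'|>t|\cD|\ge|\cC\setminus\cD|$, and $\cD'\cap\cF=\varnothing$ by \eqref{eq:new}.

The family $(\cF\setminus\cC)\cup\cD$ contains no pair of partners, so its traces on $Q-m$ are $t$-intersecting. Adding $\cD'$ creates no new trace on $Q-m$. Thus $(\cF\setminus\cC)\cup\cD\cup\cD'$ is $t$-intersecting and larger than $\cF$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:EKR}}\label{sec:EKR}

A crude bound on the number of traces on $Q$ will suffice. It is a weak form of the Ray-Chaudhuri--Wilson inequality \cite{RW}, and we include the standard polynomial proof (compare \cite{ABS}).

\begin{lemma}\label{lem:count}
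If $j\ge1$ and $\cT\subseteq\binom Q{t+j}$ is $t$-intersecting, then $|\cT|\le|Q|^j$.
\end{lemma}

\begin{proof}
For $A\in\cT$, consider the real polynomial
\[
f_A=\prod_{s=t}^{t+j-1}\Bigl(\sum_{x\in A}\xi_x-\frac{s}{t+j}\sum_{x\in Q}\xi_x\Bigr).
\]
Its value at the indicator vector of $B\in\cT$ is $\prod_s(|A\cap B|-s)$, which is nonzero exactly when $B=A$. So the $f_A$ are linearly independent. They are homogeneous of degree $j$, and there are at most $|Q|^j$ monomials of that degree.
\end{proof}

The second lemma lets us undo a shift, and replaces \cite[Lemma~3.2]{YCW}.

\begin{lemma}\label{lem:unshift}
Assume $n_i\ge3b_i$ for all $i$. If $\cF\subseteq\cH_R$ is $t$-intersecting and $S_{xy}(\cF)$ is a full $t$-star $\cH_R[T]$, then $\cF$ is trivial.
\end{lemma}

\begin{proof}
Suppose not, and take $F\in\cF$ with $T\not\subseteq F$. The shift moves $F$ into the star, so $x\in T\setminus F$ and $y\in F\setminus T$. Every member of $\cF$ contains $T-x$, so by nontriviality some $G\in\cF$ avoids $y$. The shift does not move $G$, and hence $T\subseteq G$.

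Since $n_i\ge3b_i$, the layer of $G$ has a member $H$ with $H\cap(F\cup G)=T$. It lies in $S_{xy}(\cF)$, so $H$ or $H-x+y$ lies in $\cF$. But $H\cap F$ and $(H-x+y)\cap G$ both equal $T-x$, which has only $t-1$ points.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:EKR}]
The number $M$ is the largest size of a full $t$-star, and $M>0$. Let $\cF$ be a maximum $t$-intersecting family, so that $|\cF|\ge M$. It is enough to show that $\cF$ is trivial, for it is then a full $t$-star.

Let $A\subseteq X$, $z\in X_i\setminus A$ and $a=|A\cap X_i|$. Among the members of a layer $\cH(\bs r)$ that contain $A$, if there are any, the proportion containing $z$ is $(r_i-a)/(n_i-a)\le b_i/n_i\le1/(2pt)$. Starting from a $t$-set and adding one point at a time, we obtain
\[
|\cH_R[A]|\le(2pt)^{-j}M\qquad\text{whenever }|A|=t+j.
\]

Suppose that $\cF$ is shifted and nontrivial, and take $Q$ from Lemma~\ref{lem:support}. By \eqref{eq:support}, every trace of $\cF$ on $Q$ has at least $t$ points, and a trace with exactly $t$ points would lie in all members. So all traces have more than $t$ points, and Lemma~\ref{lem:count} gives
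\[
|\cF|\le\sum_{j=1}^{pt}(pt)^j(2pt)^{-j}M<M,
\]
a contradiction. Hence every shifted maximum family is a full $t$-star.

An arbitrary maximum family is carried to a shifted one by finitely many shifts, and all the intermediate families are maximum. By Lemma~\ref{lem:unshift}, applied from the last shift to the first, each of them is a full $t$-star.
\end{proof}

\section{The nontrivial intersection problem}\label{sec:HM}

Throughout this section the hypotheses of Theorem~\ref{thm:HM} are in force. Write
\[
\cH=\cH(\bs k),\qquad\lambda=(t+1)\beta(\beta-1).
\]
Since $\beta\ge3$, we have $n_i\ge(\lambda+3)k_i$ for all $i$.

Call $W\subseteq X$ \emph{small} if $|W\cap X_i|\le2k_i$ for all $i$. Admissible sets are small, and so is $T\cup Y$ for a feasible pair $(T,Y)$. As $n_i\ge3k_i$, every admissible subset of a small set $W$ is the trace on $W$ of a member of $\cH$. A family $\cG\subseteq\cH$ is \emph{determined by} $W$ if, for $F\in\cH$, membership in $\cG$ depends only on $F\cap W$.

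\begin{lemma}\label{lem:ratio}
Let $\cG\subseteq\cH$ be determined by a small set $W$. Then
\[
|\cG\setminus\cG[z]|\ge\lambda|\cG[z]|\qquad\text{for all }z\in X\setminus W.
\]
In particular, a set $S\subseteq X\setminus W$ meets at most $|S||\cG|/\lambda$ members of $\cG$.
\end{lemma}

\begin{proof}
Let $z\in X_i$. In a member $G$ of $\cG[z]$, replace $z$ by a point of $X_i\setminus(W\cup G)$. There are at least $n_i-3k_i\ge\lambda k_i$ ways to do so. Every resulting set lies in $\cG\setminus\cG[z]$ and is obtained at most $k_i$ times. The last assertion follows by summing over $z\in S$.
\end{proof}

\subsection{Examples of nontrivial $t$-intersecting families}

We first check that the candidates are nontrivial, and then find which of them can be maximum.

\begin{proposition}\label{prop:example}
If $(T,Y)$ is feasible, then $\cH^\times(T,Y)$ is $t$-intersecting and nontrivial.
\end{proposition}

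\begin{proof}
Take two members. If both contain $T$, they share $T$. If just one does, they share $t-1$ points of $T$ and a point of $Y$. If neither does, they share $Y$ and at least $t-2$ points of $T$.

By feasibility, the traces of the family on $T\cup Y$ include $T+y$ for all $y\in Y$, and $(T-x)\cup Y$ for some $x\in T$. These sets have only $t-1$ common points. By Lemma~\ref{lem:ratio}, no point outside $T\cup Y$ lies in all members.
\end{proof}

\begin{lemma}\label{lem:profile}
If $(T,Y)$ is feasible and $\cH^\times(T,Y)$ is a maximum nontrivial $t$-intersecting family, then the profile of $(T,Y)$ lies in $\cE_t(\bs k)$.
\end{lemma}

\begin{proof}
We may assume $|Y|\ge3$. We first show that
\begin{equation}\label{eq:saturated}
(T,Y+z)\text{ is not feasible if $z\notin T\cup Y$ lies in a part that meets $Y$.}
\end{equation}
Suppose otherwise, and let $y\in Y$ lie in the same part as $z$. In passing from $\cH^\times(T,Y-y)$ to $\cH^\times(T,Y)$, we gain $\cG$ and lose $\cL$, where
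\[
\cG=\{F\in\cH[T]:F\cap Y=\{y\}\}\ne\varnothing,\qquad
\cL=\{F\in\cH:|F\cap T|=t-1,\ F\cap Y=Y-y\}.
\]
The pair $(T,Y-y)$ is feasible, so $|\cG|\ge|\cL|$ by Proposition~\ref{prop:example}. In passing on to $\cH^\times(T,Y+z)$, the families gained and lost are the images of $\cG\setminus\cG[z]$ and $\cL[z]$, respectively, under the transposition of $y$ and $z$. Both $\cG$ and $\cL$ are determined by $T\cup Y$, so Lemma~\ref{lem:ratio} gives
\[
|\cG\setminus\cG[z]|>\tfrac12|\cG|\ge\tfrac12|\cL|\ge|\cL[z]|.
\]
Thus $\cH^\times(T,Y+z)$ is a larger nontrivial $t$-intersecting family. This contradiction proves \eqref{eq:saturated}.

It remains to read off the profile. Note that $T+z$ is admissible for every $z$ as in \eqref{eq:saturated}. Suppose first that $T\cup Y$ is admissible, and let $\ell_i>0$. If $a_i>0$ or $a_i+\ell_i<k_i$, then adding a point of $X_i$ to $Y$ keeps the pair feasible (when $a_i>0$, take $x\in T\cap X_i$ in the definition). So $a_i=0$ and $\ell_i=k_i$, and the profile has type (ii).

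If $T\cup Y$ is not admissible, then feasibility gives an index $h$ with $a_h+\ell_h=k_h+1$ and $1\le a_h\le k_h-1$, and $a_i+\ell_i\le k_i$ for $i\ne h$. Now \eqref{eq:saturated} excludes $0<\ell_i<k_i-a_i$, and the profile has type (iii).
\end{proof}

\subsection{An admissible $t$-cover of size $t+1$}

A \emph{$t$-cover} of a family is a set sharing at least $t$ points with each member. We find one by the extremal choice familiar from spread approximations \cite{KZ}. It gives an estimate like that of \cite[Lemma~4.4]{YCW} in one step.

\begin{lemma}\label{lem:cover}
Every maximum nontrivial $t$-intersecting family $\cF\subseteq\cH$ has an admissible $t$-cover of size $t+1$.
\end{lemma}

\begin{proof}
Among the sets with at least $t$ points, choose $C$ to maximize $\beta^{|C|}|\cF[C]|$ and, subject to this, to be as large as possible. Then $\cF[C]\ne\varnothing$, so $C$ is admissible.

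Suppose that $|F\cap C|=t-d$ for some $F\in\cF$ and $d\ge1$. The set $F\setminus C$ has $\beta-1+d\le\beta d$ points, and each member of $\cF[C]$ contains at least $d$ of them. So some $x\in F\setminus C$ has $|\cF[C+x]|\ge|\cF[C]|/\beta$, against the choice of $C$. Hence $C$ is a $t$-cover. Write $|C|=t+j$, where $j\ge1$ by nontriviality. The choice of $C$ also gives
\begin{equation}\label{eq:upper}
|\cF|\le\sum_{T\in\binom Ct}|\cF[T]|\le\binom{t+j}{j}\beta^j|\cH[C]|.
\end{equation}

Suppose that $j\ge2$, and take a $(t+2)$-set $Z\subseteq C$ and a $t$-set $T\subseteq Z$. The pair $(T,Z\setminus T)$ is feasible, and $\cH^\times(T,Z\setminus T)$ contains the $t+2$ disjoint families $\cH[Z-z]\setminus\cH[Z]$ with $z\in Z$. By Proposition~\ref{prop:example} and repeated use of Lemma~\ref{lem:ratio},
\[
|\cF|\ge(t+2)\lambda|\cH[Z]|\ge(t+2)\lambda^{j-1}|\cH[C]|.
\]
This contradicts \eqref{eq:upper}, because $\binom{t+j}j\beta^j<(t+2)\lambda^{j-1}$. Indeed, for $j=2$ this inequality says $\beta<2(\beta-1)$, and raising $j$ by one multiplies its left side by at most $(t+1)\beta\le\lambda$.
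\end{proof}

\subsection{Proof of Theorem~\ref{thm:HM}}

The families $\cU,\cA,\cB$ below, and the use of a point that distinguishes two members of $\cB$, come from \cite[Lemma~4.6]{YCW}. The simplification lies in \eqref{eq:BA}, which bounds $|\cB|$ directly in terms of $|\cA|$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:HM}]
An admissible $(t+2)$-set yields a feasible pair, so nontrivial $t$-intersecting families exist. Let $\cF$ be a maximum one, and let $C$ be the cover given by Lemma~\ref{lem:cover}. Each member of $\cF$ misses at most one point of $C$. Choose $y\in C$ missed by the most members, and put
\[
T=C-y,\qquad\cB=\cF\setminus\cF[T].
\]
Then $\cB\ne\varnothing$, and every member of $\cB$ contains $y$ and exactly $t-1$ points of $T$. Let $Y$ be the set of points $v\notin T$ such that $v$ lies in all members of $\cB$ and $T+v$ is admissible. Thus $y\in Y$, and $(T,Y)$ is feasible if $|Y|\ge2$. Put
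\[
\cU=\{F\in\cH[T]:F\cap Y\ne\varnothing\},\qquad\cA=\cF[T]\setminus\cU,
\]
so that $\cF\subseteq\cU\cup\cA\cup\cB$. If $Y=\{y\}$, then $\cA$ consists of all members of $\cF$ that miss $y$. The choice of $y$ therefore shows that
\begin{equation}\label{eq:single}
0<|\cB|\le t|\cA|\qquad\text{if }|Y|=1.
\end{equation}

\begin{claim}
The family $\cA$ is empty.
\end{claim}

\begin{proof}
Suppose not, and let $W=T\cup Y$. Each member of $\cA\cup\cB$ has at most $K-t=\beta-1$ points outside $W$. Any $A\in\cA$ and $B\in\cB$ share only $t-1$ points of $W$, so they meet outside $W$. We first show that
\begin{equation}\label{eq:BA}
|\cB|\le t|\cA|.
\end{equation}
By \eqref{eq:single} we may assume $|Y|\ge2$. The family $\cB^+=\cH^\times(T,Y)\setminus\cU$ contains $\cB$ and is determined by $W$. Since $|\cH^\times(T,Y)|\le|\cF|$ by Proposition~\ref{prop:example}, we have $|\cB^+|\le|\cA|+|\cB|$. Fix $A\in\cA$. Every member of $\cB$ meets $A\setminus W$, so Lemma~\ref{lem:ratio} gives
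\[
|\cB|\le\frac{\beta-1}{\lambda}|\cB^+|\le\frac{|\cA|+|\cB|}2.
\]
Hence $|\cB|\le|\cA|$, and \eqref{eq:BA} holds.

Now fix $B\in\cB$. Every member of $\cA$ meets $B\setminus W$, so some $z\in B\setminus W$ has $|\cA[z]|\ge|\cA|/(\beta-1)>0$. In particular, $T+z$ is admissible. As $Y+z\subseteq B$, the pair $(T,Y+z)$ is feasible. As $z\notin Y$, some $B'\in\cB$ avoids $z$. The family
\[
\cG=\{F\in\cH[T+z]:F\cap Y=\varnothing\}
\]
contains $\cA[z]$ and is determined by $W+z$. Every member of $\cA[z]$ meets $B'\setminus W$, which is disjoint from $W+z$. By Lemma~\ref{lem:ratio},
\[
|\cA|\le(\beta-1)|\cA[z]|\le\frac{(\beta-1)^2}{\lambda}|\cG|<\frac{|\cG|}{t+1}.
\]
With \eqref{eq:BA}, this gives $|\cG|>|\cA|+|\cB|$. But $\cH^\times(T,Y+z)$ contains the disjoint families $\cU$ and $\cG$, so it is larger than $\cF$. By Proposition~\ref{prop:example}, this is impossible.
\end{proof}

The Claim and \eqref{eq:single} give $|Y|\ge2$. So $(T,Y)$ is feasible and $\cF\subseteq\cU\cup\cB\subseteq\cH^\times(T,Y)$. Since $\cF$ is maximum, Proposition~\ref{prop:example} gives $\cF=\cH^\times(T,Y)$, and the profile of $(T,Y)$ lies in $\cE_t(\bs k)$ by Lemma~\ref{lem:profile}.

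Conversely, by Proposition~\ref{prop:example}, every feasible pair with profile $(\bs a,\bs\ell)\in\cE_t(\bs k)$ gives a nontrivial $t$-intersecting family of size $H^\times_{\bs n,\bs k}(\bs a,\bs\ell)$. The value of the maximum and the description of the extremal families both follow.
\end{proof}

\noindent{\bf Declaration of AI usage.} This paper was written by an AI system.

\end{document}
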